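\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\Khat}{{\widehat K}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hilb}{Hilb}

\title[Intersections of two quadrics without quadratic points]{Intersections of two quadrics without quadratic points over finitely generated fields}
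\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creutz and Viray found quartic del Pezzo surfaces over $\Q$ that have index $2$ but no closed point of degree $2$. We determine all finitely generated fields over which such surfaces exist: the only exceptions are the finite fields and the global fields of characteristic $2$. Over every other finitely generated field, and in particular over every number field, these surfaces are Zariski dense among all quartic del Pezzo surfaces. We also show that, on smooth intersections of two quadrics of index $2$ and arbitrary dimension, the least degree of a closed point that is not a multiple of $4$ can be arbitrarily large.
\end{abstract}

\maketitle

The index of a variety is the least positive degree of a $0$-cycle on it. One may ask for which varieties it is also the degree of a closed point. This is so for quadrics and for curves of genus $1$, and Alexeev and Schreieder have recently shown that it is so for smooth cubic surfaces in characteristic $0$, as Cassels and Swinnerton-Dyer had predicted~\cite{AS}.

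This note concerns smooth complete intersections of two quadrics. Such a variety has an effective $0$-cycle of degree $4$. By the theorems of Amer, Brumer and Springer, which hold in every characteristic, it has a rational point as soon as it has a point of odd degree~\cite[Theorem 17.14 and Corollary 18.5]{EKM}. So the index can differ from the minimal degree of a closed point in only one way: the index is $2$ and there is no closed point of degree $2$. Creutz and Viray showed that this happens for infinitely many surfaces over $\Q$~\cite[Theorem 1]{CV24}. We find all finitely generated fields over which it happens. Below, $\A^{30}$ is the space of pairs of quadratic forms in five variables.

\begin{thm}\label{thm:main}
Let $k$ be a field that is finitely generated over its prime field. The following are equivalent.
\begin{enumerate}[\upshape(1)]
\item The field $k$ is neither a finite field nor a global field of characteristic $2$.
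\item Some smooth intersection of two quadrics over $k$ has index $2$ and no closed point of degree $2$.
\item The pairs in $\A^{30}(k)$ that define a smooth surface of index $2$ with no closed point of degree $2$ are Zariski dense in $\A^{30}$.
\end{enumerate}
\end{thm}

Over a global field, every smooth intersection of two quadrics of dimension at least $3$ has a point of degree at most $2$; see \cite[Theorem 1.2]{CV23} and \cite[Th\'eor\`eme 1.5]{CT24}. Over larger fields this fails in every such dimension, and by an arbitrarily wide margin.

\begin{thm}\label{thm:higher}
Let $k_0$ be a field of characteristic not $2$, let $m\geq 3$ be odd and let $n\geq 2m-1$. There is a smooth intersection of two quadrics in $\PP^n$ over $k_0(t_1,\dots,t_{n+3})$ whose effective $0$-cycles have precisely the degrees $4i+2mj$ with $i,j\geq 0$. In particular it has index $2$, but every closed point of degree less than $2m$ has degree divisible by $4$.
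\end{thm}

After~\cite{CV24}, the closest earlier work is that of Navone, Santicola, Shaw and Zhang~\cite{NSSZ}. They constructed infinitely many quartic del Pezzo surfaces without quadratic points over $\F_p(t)$ for each odd prime $p$, and observed that these have index $2$ by results of Creutz--Viray and Tian. Over each of their ground fields, the surfaces of \cite{CV24} and \cite{NSSZ} are twists of a single surface, and so give one point of the moduli space. A further example over $\Q$ appears in~\cite{Lines}. The implication $(2)\Rightarrow(1)$ in Theorem~\ref{thm:main} follows quickly from~\cite{CV23}; what is new is $(1)\Rightarrow(3)$. Theorem~\ref{thm:higher} should be compared with an argument of Colliot-Th\'el\`ene and Koll\'ar, reported in~\cite{CV24}, by which a quartic del Pezzo surface of index $2$ in characteristic not $2$ has a point of degree $2$, $6$ or $14$. It shows that no such bound holds uniformly in the dimension.

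In Section~\ref{sec:global} we treat global fields of characteristic not $2$. The shape of the pencil, and the Brauer class that obstructs lines on its members, are those of~\cite{CV24}. We replace the explicit equations by open conditions at finitely many places and obtain the twisting parameter from class field theory; Chebotarev's theorem plays a similar role in \cite{CV24} and \cite{NSSZ}. In Section~\ref{sec:fg} we pass from residue fields to discretely valued fields. In characteristic $2$ there is no global example to start from, and we use a different obstruction, which lives on an auxiliary conic bundle. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:complements} contains the proof of Theorem~\ref{thm:higher} and an application to function fields over local fields.

It is convenient to keep track of a point that accounts for the index. We call a smooth intersection of two quadrics $X\subset\PP^4_k$, or a pair of forms defining it, \emph{exceptional} if $X$ has no closed point of degree $1$ or $2$, but has a point over a separable extension of degree $6$ or $10$. By the remarks above, an exceptional surface has index $2$.

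\section{A family of surfaces over a global field}\label{sec:global}

Let $k$ be a global field of characteristic not $2$. Fix a nonarchimedean place $v_0$ of odd residue characteristic and a nonsquare unit $u\in k_{v_0}$. For $D,a,e\in k$ put
\[
f(T):=T^2-D,\qquad g(T):=(T+a)f(T)+e .
\]
We assume that
\begin{enumerate}[(a)]
\item $v_0(D)=1$, $v_0(a)\geq 1$ and $v_0(e)=2$, and
\item $g$ is irreducible over $k$ and has exactly one real root at each real place of $k$.
\end{enumerate}
For $k=\Q$, $v_0=3$ and $(D,a,e)=(-3,3,-18)$, these are the two polynomials that occur in~\cite{CV24}.

Let $\theta$ be a root of $f$. It is a uniformizer of the ramified quadratic extension $L_0:=k_{v_0}(\theta)$. By (a) we have $\theta^{-3}g(\theta T)\equiv T^3-T \bmod\theta$. Hence $g$ has three distinct roots in $L_0$, satisfying
\begin{equation}\label{eq:roots}
\zeta_0\equiv 0,\qquad \zeta_+\equiv\theta,\qquad \zeta_-\equiv-\theta \pmod{\theta^2}.
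\end{equation}
Conjugation fixes $\zeta_0$ and interchanges $\zeta_\pm$. So if $F=k(\zeta)$ is the cubic field defined by $g$, then $F\otimes k_{v_0}\simeq k_{v_0}\times L_0$ via $\zeta\mapsto(\zeta_0,\zeta_+)$. Using weak approximation, choose $\eta\in F^\times$ whose image in this algebra is $(-2u,1)$ times a square. Define ternary quadratic forms on the $k$-vector space $F$ by
\[
P_T(x):=\Tr_{F/k}\bigl(\eta(T-\zeta)x^2\bigr),\qquad P_\infty(x):=\Tr_{F/k}(\eta x^2).
\]
Such presentations of pencils are standard; compare~\cite{Flynn}. If $\Delta$ is the determinant of $P_\infty$ in the basis $1,\zeta,\zeta^2$, then $\det P_T=\Delta g(T)$. For $d\in k^\times$, let $X_d\subset\PP^4_k$ be the base locus of the pencil
\begin{equation}\label{eq:pencil}
Q_T=Q_0+TQ_\infty:=P_T(x)+de\Delta\,(y_0^2+2Ty_0y_1+Dy_1^2).
\end{equation}
The determinant of $Q_T$ is a nonzero multiple of the separable quintic $fg$, so $X_d$ is a smooth quartic del Pezzo surface.

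\subsection{The Brauer classes of the pencil}

As in \cite[Proposition 4.4]{CV23}, the surface $X_d$ has a point of degree at most $2$ over a field $K\supset k$ if and only if $V(Q_t)$ contains a $K$-line for some $t\in\PP^1(K)$. Indeed, such a point lies in a subscheme of length $2$, and $Q_0$ and $Q_\infty$ are linearly dependent on the line that this subscheme spans. Conversely, a line on $V(Q_t)$ can be intersected with a second member of the pencil.

For a nondegenerate ternary form $P$, let $[P]$ be the Brauer class of the conic $V(P)$.

\begin{lemma}\label{lem:lines}
Let $P$ be a nondegenerate ternary form over a field $K$ of characteristic not $2$, and let $b,c\in K^\times$. The quadric defined by $P\perp\langle b,-bc\rangle$ contains a $K$-line if and only if $[P]=(c,b\det P)$ in $\Br(K)$.
\end{lemma}

\begin{proof}
After multiplying the whole form by $\det P$ we may assume that $\det P$ is a square, so that $P$ is the pure norm form of a quaternion algebra with class $[P]$. The rank $5$ form then has determinant $-c$. It contains two hyperbolic planes if and only if $P\perp\langle b,-bc,c\rangle$ is hyperbolic, that is, if and only if $P\simeq\langle -b,-c,bc\rangle$. By \cite[Chapter III, Theorem 2.5]{Lam} this means that $[P]=(c,b)$.
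\end{proof}

Consider the classes
\[
\beta_1:=(d,f(T)),\qquad \beta_2:=[P_T]+(f(T),e\,g(T))
\]
in the subgroup $\Br(k[T,1/fg])$ of $\Br(k(T))$. The binary form in~\eqref{eq:pencil} is $de\Delta\langle 1,-f(T)\rangle$. So, for a field $K\supset k$ and $t\in K$ with $f(t)g(t)\neq0$, Lemma~\ref{lem:lines} gives
\begin{equation}\label{eq:criterion}
V(Q_t)\text{ contains a $K$-line}\iff \beta_1(t)=\beta_2(t).
\end{equation}

\begin{lemma}\label{lem:faddeev}
There is an $\eps\in F^\times$ of square norm, independent of $d$, such that
\[
\beta_2=\Cor_{F/k}(\eps,T-\zeta)+[P_\infty].
\]
\end{lemma}

\begin{proof}
The class $[P_T]$ is unramified on $\PP^1$ away from $g=0$, and its value at $\infty$ is $[P_\infty]$. The residue of $(f,eg)$ at $f=0$ is $eg(\theta)=e^2$, which is trivial, and $(f,eg)$ vanishes over $k((1/T))$ because $f$ is a square there. So $\beta_2$ ramifies at most at $g=0$. Let $\eps$ represent its residue. By Faddeev's exact sequence~\cite[Chapter II, Appendix]{SerreGC}, the norm of $\eps$ is a square and $\beta_2-\Cor_{F/k}(\eps,T-\zeta)$ is constant. As $\eps$ has square norm, the corestriction equals $\Cor_{F/k}(\eps,1-\zeta/T)$, which vanishes at $\infty$. This identifies the constant.
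\end{proof}

\subsection{Lines over the completions}

Let $S$ be a finite set of places of $k$ containing $v_0$, the archimedean places and the places above $2$. Enlarge it so that, for $v\notin S$, the elements $D$ and $a$ are integral, $e$ is a unit, $\eps$ is a unit at the places above $v$, and $[P_\infty]$ vanishes over $k_v$. Consider the following conditions on $d\in k^\times$:
\begin{enumerate}[(i)]
\item $d\in uk_{v_0}^{\times2}$;
\item $d\in k_v^{\times2}$ for all $v\in S\setminus\{v_0\}$;
\item if $v\notin S$ and $v(d)$ is odd, then $\eps$ is a square in $F\otimes k_v$.
\end{enumerate}

\begin{lemma}\label{lem:local}
Assume \textup{(i)--(iii)}. Let $v$ be a place of $k$, and let $t\in k_v$ satisfy $f(t)g(t)\neq0$ and $\beta_1(t)=\beta_2(t)$. Then the invariant of this class is $\frac12$ if $v=v_0$, and $0$ otherwise. Moreover, $V(Q_\infty)$ contains no $k_{v_0}$-line.
\end{lemma}

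\begin{proof}
Over $k_{v_0}$ we have $P_\infty\simeq\langle -2u,2,2D\rangle$, which is anisotropic. The last assertion follows, since $Q_\infty$ is the sum of $P_\infty$ and a hyperbolic plane.

Let $v=v_0$. If $v(t)\leq0$, then $f(t)$ is a square, and $1-\zeta/t$ is a square in $F\otimes k_v$ by~\eqref{eq:roots}. Then $P_t\simeq tP_\infty$, so $\beta_1(t)=0$ and $\beta_2(t)=[P_\infty]\neq0$, contrary to the hypothesis. Therefore $v(t)>0$ and $v(f(t))=1$. By (i), the invariant of $\beta_1(t)$ is $\frac12$.

If $v\in S\setminus\{v_0\}$, then $\beta_1(t)=0$ by (ii). If $v\notin S$ and $v(d)$ is odd, then $\beta_2(t)=0$ by (iii) and Lemma~\ref{lem:faddeev}. Finally, let $v\notin S$ with $v(d)$ even. If $v(f(t))$ is even, then $\beta_1(t)=0$. If it is odd, then $t$ is integral and $v(f(t))>0$, so $g(t)=(t+a)f(t)+e$ is a unit. Thus $t-\zeta$ is a unit at the places above $v$, and $\beta_2(t)=0$ by Lemma~\ref{lem:faddeev}.
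\end{proof}

\begin{lemma}\label{lem:localpoints}
For each nonarchimedean place $v$ there are infinitely many $t\in k_v$ with $\beta_1(t)=\beta_2(t)$. If \textup{(i)} holds, there is also a $t\in L_0\setminus k_{v_0}$ such that $\beta_1(t)$ and $\beta_2(t)$ both have invariant $\frac12$ in $\Br(L_0)$.
\end{lemma}

\begin{proof}
A quartic del Pezzo surface over a local field has a point over some quadratic extension~\cite[Theorem 1.2(1)]{CV23}. Let $W$ be the Weil restriction of $X_d$ from such an extension of $k_v$. It is smooth and geometrically integral and has a $k_v$-point, so $W(k_v)$ is Zariski dense. The line through two general points of $X_d$ lies on a unique member of the pencil. This defines a rational map $W\dashrightarrow\PP^1$, which is dominant because every smooth member contains a secant line of $X_d$. A general $k_v$-point of $W$ gives a $k_v$-line, so the first assertion follows from~\eqref{eq:criterion}.

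Over $L_0$ we have $P_\theta\simeq\langle -2u(\theta-\zeta_0),\,\theta-\zeta_-,\,\theta-\zeta_+\rangle$. By~\eqref{eq:roots}, the first two entries are $-2u\theta$ and $2\theta$ up to squares. The third has valuation $2$ in $L_0$, because $g(\theta)=e$ has valuation $4$. Since $u$ is still a nonsquare unit in $L_0$, the form $P_\theta$ is anisotropic. Take $t=\theta+D^j$ with $j$ large. Then $P_t\simeq P_\theta$ and $eg(t)$ is a square, so $\beta_2(t)\neq0$. Also $f(t)=D^j(2\theta+D^j)$ has odd valuation in $L_0$, so $\beta_1(t)\neq0$.
\end{proof}

\subsection{Lines over the ground field}

\begin{thm}\label{thm:nolines}
There exists $d\in k^\times$ satisfying \textup{(i)--(iii)}. For any such $d$, the surface $X_d$ has no closed point of degree $1$ or $2$.
\end{thm}

\begin{proof}
Suppose that $d$ satisfies the conditions and that $V(Q_t)$ contains a $k$-line for some $t\in\PP^1(k)$. Then $t\neq\infty$ by Lemma~\ref{lem:local}, and $f(t)g(t)\neq0$ because $f$ and $g$ are irreducible. By~\eqref{eq:criterion} and Lemma~\ref{lem:local}, the local invariants of $\beta_1(t)\in\Br(k)$ add up to $\frac12$. This contradicts the reciprocity law and proves the second assertion.

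To find $d$, let $\calV$ be the set of places $v\notin S$ for which $\eps$ is a square in $F\otimes k_v$. We claim that no quadratic extension of $k$ splits at every place of $\calV$. Write $\Norm_{F/k}(\eps)=c^2$ with $c\in k^\times$, and consider the Galois set
\[
\Omega:=\{z\in F\otimes k^{\mathrm{sep}} : z^2=\eps,\ \Norm(z)=c\}.
\]
It has four elements, any two of which agree in exactly one of the three factors of $F\otimes k^{\mathrm{sep}}$. This identifies the three partitions of $\Omega$ into pairs with the roots of $g$. As $g$ is irreducible, the image of $\Gal(k^{\mathrm{sep}}/k)$ in the symmetric group of $\Omega$ has order divisible by $3$. It is therefore one of $A_3$, $S_3$, $A_4$, $S_4$, and is generated by the transpositions and $3$-cycles that it contains. Hence $\Gal(k^{\mathrm{sep}}/k)$ is generated by elements with a fixed point in $\Omega$. An unramified place outside $S$ whose Frobenius has a fixed point in $\Omega$ belongs to $\calV$. By Chebotarev's theorem, a quadratic character that is trivial at all places of $\calV$ vanishes on all elements with a fixed point, and so is trivial. This proves the claim.

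Let $J$ be the id\`ele group of $k$, and let $H\subset J$ be the open subgroup of id\`eles that are squares at the places of $S$ and have even valuation elsewhere. By class field theory, $J/k^\times H$ is finite, and its nontrivial characters correspond to quadratic extensions of $k$. By the claim, it is generated by the images of the groups $k_v^\times$ with $v\in\calV$. So the id\`ele that is $u$ at $v_0$ and $1$ elsewhere is the product of some $d\in k^\times$, an element of $H$, and an id\`ele supported on finitely many places of $\calV$. This $d$ satisfies (i)--(iii).
\end{proof}

\subsection{Lines over a quintic extension}

We compute the index by a method of Salberger~\cite{Salberger} (see also~\cite{CTSD}). We give a proof, because we need to control the degree and to allow characteristic $2$.

In the next lemma only, $k$ is an arbitrary global field. Let $f_1,\dots,f_r\in k[T]$ be distinct monic irreducible separable polynomials with $\sum\deg f_i\leq6$, and let $E_i=k(\theta_i)$ be the fields that they define. Let $\chi_i\in H^1(E_i,\Z/2)$ have trivial corestriction to $k$, and let $\gamma_i\in\Br(k)$. For $t$ in a finite product $K$ of field extensions of $k$, with all $f_i(t)$ invertible, put
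\[
\alpha_i(t):=\Cor_{K\otimes E_i/K}(\chi_i,t-\theta_i)+\gamma_i\in\Br(K).
\]
By the projection formula, $\alpha_i(t)$ does not change if $t-\theta_i$ is multiplied by an element of $K^\times$.

\begin{lemma}\label{lem:quintic}
Assume that all $\chi_i$ and $\gamma_i$ vanish at the archimedean places. Assume that for each nonarchimedean place $v$ there is a monic separable quintic $h_v\in k_v[T]$, prime to the $f_i$, such that the image $t_v$ of $T$ in $K_v:=k_v[T]/(h_v)$ satisfies
\[
\sum_i\alpha_i(t_v)=0\qquad\text{and}\qquad \Cor_{K_v/k_v}\alpha_i(t_v)=0\ \text{ for all }i.
\]
Then there is a separable field extension $K=k(t)$ of degree $5$ with $\sum_i\alpha_i(t)=0$.
\end{lemma}

\begin{proof}
Adding linear polynomials $f_i$ with $\chi_i=0$ and $\gamma_i=0$, we may assume that $\sum\deg f_i=6$. Then $h\mapsto(h(\theta_i))_i$ is an isomorphism from the space of polynomials of degree at most $5$ to $\prod E_i$.

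There are infinitely many places of $k$ above which all $\chi_i$ and $\gamma_i$ vanish. Let $\Sigma_0$ be a nonempty finite set of such places containing the archimedean ones. At one more such place, replace $h_v$ by an irreducible separable quintic prime to the $f_i$; the hypotheses still hold. Let $\Sigma$ be a finite set of places that contains this last place and is disjoint from $\Sigma_0$. Take it so large that, outside $\Sigma\cup\Sigma_0$, the polynomial $\prod f_i$ has integral coefficients and unit discriminant, the $\chi_i$ are unramified, and the $\gamma_i$ vanish.

Each ray class of the ring of $\Sigma_0$-integers of $E_i$ contains a prime ideal. Together with weak approximation, this gives $\xi_i\in E_i^\times$ with the following properties. It is as close as we wish to $h_v(\theta_i)$ for $v\in\Sigma$, and it is a unit at all places not above $\Sigma\cup\Sigma_0$, except for one place $w_i$ where it is a uniformizer. Define $h$ by $h(\theta_i)=\xi_i$. Its coefficients are integral outside $\Sigma\cup\Sigma_0$, and it is close to $h_v$ for $v\in\Sigma$. In particular $h$ is an irreducible separable quintic. Let $K=k(t)$ be the field that it defines. For $v\in\Sigma$, Krasner's lemma identifies $K\otimes k_v$ with $K_v$ in such a way that $t$ is close to $t_v$. So $\sum\alpha_i(t)$ vanishes at the places above $\Sigma$. It also vanishes at those above $\Sigma_0$.

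For $v\in\Sigma$, the element $h_v(\theta_i)$ is the norm of $\theta_i-t_v$. Hence, in $\Br(k_v)$,
\[
\Cor_{E_i/k}(\chi_i,\xi_i)+5\gamma_i=\Cor_{E_i/k}(\chi_i,h_v(\theta_i))+5\gamma_i=\Cor_{K_v/k_v}\alpha_i(t_v)=0.
\]
The left hand side vanishes at $\Sigma_0$ as well, and the only remaining contribution to the sum of its invariants comes from $w_i$. By reciprocity, $\inv_{w_i}(\chi_i,\xi_i)=0$. Since $\chi_i$ is unramified at $w_i$ and $\xi_i$ is a uniformizer, $\chi_i$ vanishes at $w_i$.

Now let $\nu$ be a place of $K$ not above $\Sigma\cup\Sigma_0$. If $t$ is not integral at $\nu$, we may replace $t-\theta_i$ by the unit $1-\theta_i/t$, so $\alpha_i(t)$ vanishes at $\nu$. If $t$ is integral, then $t-\theta_i$ divides $h(t)-h(\theta_i)=-\xi_i$. It is therefore a unit in every factor of $K_\nu\otimes E_i$, except possibly in those above $w_i$, where $\chi_i$ vanishes. Again $\alpha_i(t)$ vanishes at $\nu$. Thus $\sum\alpha_i(t)$ is everywhere locally trivial, and hence trivial.
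\end{proof}

\begin{cor}\label{cor:exceptional}
If $d$ satisfies \textup{(i)--(iii)}, then $X_d$ is exceptional.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:quintic} with $(f_1,\chi_1,\gamma_1)=(f,d,0)$ and $(f_2,\chi_2,\gamma_2)=(g,\eps,[P_\infty])$, so that $\alpha_i=\beta_i$. At a real place $v$, the element $d$ is a square by (ii), and $F\otimes k_v\simeq\mathbb R\times\mathbb C$ by (b). So $P_\infty$ is isotropic there, and $\eps$ is a square because its norm is. For nonarchimedean $v\neq v_0$, take as the roots of $h_v$ five of the elements of $k_v$ given by Lemma~\ref{lem:localpoints}. Both $\beta_i$ vanish at each of them by Lemma~\ref{lem:local}. For $v=v_0$, take three such elements, together with the element of $L_0$ given by Lemma~\ref{lem:localpoints} and its conjugate. Then each $\beta_i$ has invariant $\frac12$ on each of the four factors of $K_v$, so its corestriction is trivial.

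By Lemma~\ref{lem:quintic} and~\eqref{eq:criterion}, some member of the pencil contains a line over a separable quintic extension of $k$. Hence $X_d$ has a point over a separable extension of degree $10$. Now use Theorem~\ref{thm:nolines}.
\end{proof}

\subsection{Varying the parameters}

\begin{thm}\label{thm:global}
Over any global field $k$ of characteristic not $2$, the exceptional pairs are Zariski dense in $\A^{30}$.
\end{thm}

\begin{proof}
Fix a nonarchimedean place $v_1\neq v_0$ and $D\in k$ with $v_0(D)=v_1(D)=1$. If $v_1(a)\geq1$ and $v_1(e)=1$, then $g$ is Eisenstein at $v_1$. At a real place, $g$ has only one real root when $|e|$ is large in terms of $a$ and $D$. By weak approximation, the $(a,e)\in k^2$ that satisfy (a) and (b) are therefore dense in a nonempty open subset of $k_{v_0}^2$. So they are Zariski dense in $\A^2$. For each of them, Theorem~\ref{thm:nolines} and Corollary~\ref{cor:exceptional} give an exceptional pair whose determinant is a multiple of $fg$.

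Let $Y\subset\A^{30}$ be the Zariski closure of the set of exceptional pairs. This set is stable under $\GL_2(k)\times\GL_5(k)$, so $Y$ is stable under $\GL_2\times\GL_5$. By simultaneous diagonalization, two pairs whose determinants are separable and projectively equivalent lie in the same orbit over $\overline k$. The pair~\eqref{eq:pencil} with $\eta=d=1$ depends polynomially on $(a,e)$. It lies in $Y$ for a Zariski dense set of $(a,e)$, and hence for all. Thus $Y$ contains every pair whose determinant is separable and projectively equivalent to $f\cdot((T+a)f+e)$ for some $a,e\in\overline k$.

It remains to see that a general binary quintic is of this kind. Any separable quintic is equivalent to the product of the homogenization of $f$ and a binary cubic $G$ with $G(\pm\theta,1)\neq0$. The linear substitution with eigenvectors $(\theta,1)$, $(-\theta,1)$ and eigenvalues $\mu$, $1$ fixes the roots of $f$ and multiplies $G(\theta,1)/G(-\theta,1)$ by $\mu^3$. So we may assume that $G(\theta,1)=G(-\theta,1)$. In the vector space of such cubics, those with $G(1,0)\neq0$ are dense, and they are the nonzero multiples of the homogenized polynomials $(T+a)f+e$.
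\end{proof}

\section{Surfaces over finitely generated fields}\label{sec:fg}

In Sections~\ref{sec:perturb} and~\ref{sec:two}, $K$ is a field of any characteristic with a discrete valuation. We write $\tau$ for a uniformizer, $k$ for the residue field and $\Khat$ for the completion.

\subsection{Descending from the completion}\label{sec:perturb}

We construct surfaces over $\Khat$ and approximate them over $K$. To keep the index equal to $2$, we approximate a point of degree $6$ or $10$ at the same time. The device of putting a closed point in general position over a complete field is taken from~\cite{CT20}.

\begin{lemma}\label{lem:perturb}
Let $U\subset\A^{30}(\Khat)$ be open for the valuation topology, and assume that no pair in $U$ has a nontrivial common zero over an extension of $\Khat$ of degree at most $2$. Assume that some pair in $U$ has a common zero, at which its Jacobian matrix has rank $2$, over an extension $E/\Khat$ of degree $N\in\{6,10\}$. Then the exceptional pairs over $K$ are Zariski dense in $\A^{30}$.
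\end{lemma}

\begin{proof}
By the implicit function theorem over $E$, all pairs near the given one have a nontrivial common zero over $E$. So some pair in $U$ defines a smooth surface $X$ with $X(E)\neq\emptyset$. Since $X$ has no closed point of degree $2$ or of odd degree, it has a closed point of degree $N$. This is a $\Khat$-point of $\Hilb^N(X)$, which is smooth and geometrically irreducible~\cite{Fogarty}. The $\Khat$-points of $\Hilb^N(X)$ are therefore Zariski dense. Quadratic forms cut out a vector space of dimension $13\geq N$ on $X$, so $N$ general points of $X$ impose independent conditions on them. Hence $X$ contains an \'etale $\Khat$-subscheme of degree $N$ that imposes independent conditions on quadratic forms.

Let $\calP$ be the $K$-variety of tuples $(h,x,Q_0,Q_\infty)$ of the following kind: $h$ is a monic separable polynomial of degree $N$; $x$ is a vector of five polynomials of degree less than $N$; the linear map $Q\mapsto Q(x)\bmod h$ on quadratic forms has rank $N$; and $Q_0$, $Q_\infty$ lie in its kernel. Then $\calP$ is a vector bundle over an open subset of $\A^{6N}$. So it is irreducible, and it is covered by open sets isomorphic to open subsets of affine space. The projection $\calP\to\A^{30}$ is dominant, as one sees by choosing $N$ general geometric points on any smooth surface.

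By the first paragraph, the preimage of $U$ in $\calP(\Khat)$ is a nonempty open set. Since $K$ is dense in $\Khat$, the $K$-points in this set are Zariski dense in $\calP$. Their images are Zariski dense in $\A^{30}$, and they remain so if we keep only those that define smooth surfaces. Each of these surfaces has no closed point of degree $1$ or $2$, and so none of odd degree. It also has a point with values in the \'etale algebra $K[T]/(h)$. The factors of this algebra have even degree at least $4$, so one of them has degree $6$ or $10$.
\end{proof}

\begin{cor}\label{cor:lift}
If there is an exceptional pair over $k$, then the exceptional pairs over $K$ are Zariski dense in $\A^{30}$.
\end{cor}

\begin{proof}
Let $U$ be the set of integral pairs over $\Khat$ that reduce to the given pair. A common zero over an extension of degree at most $2$ would reduce to one over an extension of $k$ of degree at most $2$. By Hensel's lemma, each pair in $U$ has a smooth point over an unramified extension of degree $6$ or $10$. Apply Lemma~\ref{lem:perturb}.
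\end{proof}

\subsection{Residue characteristic \texorpdfstring{$2$}{2}}\label{sec:two}

Now assume that $k=\F_q(s)$, where $q\geq32$ is a power of $2$. There are no exceptional surfaces over $k$, so we must use surfaces with bad reduction. Write $\Tr$ for the trace from $\F_q$ to $\F_2$. There are $q/2>8$ elements of trace $1$, so we can fix $u\in\F_q$ with
\[
\Tr(u)=1,\qquad u^4+u\notin\F_2 .
\]
Put $\eps_1=u$, $\eps_2=s$ and $\eps_3=u+s$. Define quadratic forms in $x=(x_0,x_1,x_2)$ and $y=(y_0,y_1)$ by
\begin{align*}
P_1&:=x_1^2+x_0x_1+ux_0^2, & B_1&:=y_0^2+y_0y_1+sy_1^2,\\
P_2&:=x_2^2+x_0x_2+sx_0^2, & B_2&:=s(s+u^2)y_0^2+(1+u^2)s\,y_0y_1+u(s+1)y_1^2 .
\end{align*}
Let $B_3:=B_1+B_2$ and $b_i(T):=B_i(T,1)$. The $b_i$ are separable and pairwise nonproportional. They are irreducible, since their Newton polygons at the place $\infty$ of $k$ have slope $\pm\frac12$. One checks that
\[
b_2+u^2s\,b_1=G^2+G+u,\qquad\text{where } G=s(T+u).
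\]
This identity and the shapes of $P_1$, $P_2$ and $B_1$ give the following property.
\begin{itemize}
\item[$(*)$] Let $\kappa$ be a field that is an $\F_q[s]$-algebra. If $(P_1,P_2)$ or $(B_1,B_2)$ has a nontrivial common zero over $\kappa$, then both $u$ and $s$ are of the form $\xi^2+\xi$ in $\kappa$.
\end{itemize}
The conclusion of $(*)$ is false for extensions $\kappa/k$ of degree at most $2$, because none of $u$, $s$, $u+s$ is of the form $\xi^2+\xi$ in $k$.

Let $[c,b)$ denote the class of the quaternion algebra attached to the extension $\xi^2+\xi=c$ and the element $b$. We identify the $2$-torsion of a local Brauer group with $\F_2$. By Schmid's formula~\cite[Chapter XIV, \S5]{SerreLF}, the local invariant of $[c,b)$ is the absolute trace of the residue of $c\,db/b$. At the place $\infty$, with uniformizer $\pi=1/s$, this gives
\begin{equation}\label{eq:schmid}
\inv_\infty[u,b)=j,\qquad \inv_\infty[s,b)=\Tr(c_1/c_0)\qquad\text{for } b=\pi^j(c_0+c_1\pi+\cdots),\ c_0\neq0.
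\end{equation}
For nonzero $y\in k_\infty^2$, put $I(y):=\bigl(\inv_\infty[\eps_i,B_i(y))\bigr)_{i=1,2,3}\in\F_2^3$. The construction rests on the fact that $I$ misses $0$, but takes three values whose sum is $0$.

\begin{lemma}\label{lem:three}
The map $I$ does not take the value $(0,0,0)$. It takes each of the values $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$ at infinitely many vectors $(t,1)$.
\end{lemma}

\begin{proof}
If $v_\infty(y_0)\geq v_\infty(y_1)$, then $B_1(y)$ has odd valuation, so the first coordinate of $I(y)$ is $1$. If $v_\infty(y_0)<v_\infty(y_1)$, then
\[
B_1(y)\in y_0^2(1+\pi\OO_\infty),\qquad B_2(y),\,B_3(y)\in s^2y_0^2(1+u^2\pi+\pi^2\OO_\infty),
\]
and $I(y)=(0,1,1)$ by~\eqref{eq:schmid}. Finally, let $y=(1,c)$ with $c\in\F_q$ and $\Tr(c)=1$. Then $B_2(y)$ and $B_3(y)$ are monic quadratic polynomials in $s$. Their linear coefficients are $u^2+(1+u^2)c+uc^2$ and this element plus $c^2$, respectively. So $I(y)=(1,\iota,\iota+1)$, where $\iota=\Tr((u^4+u)c^2)$. Since $1$ and $u^4+u$ are linearly independent over $\F_2$, both values of $\iota$ occur. The lemma follows, as $I$ is locally constant and invariant under scaling.
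\end{proof}

\begin{lemma}\label{lem:bundle}
The system
\begin{equation}\label{eq:system}
P_1(x)=\lambda B_1(y),\qquad P_2(x)=\lambda B_2(y),\qquad x\neq0,\quad y\neq0,\quad\lambda\neq0
\end{equation}
has no solution over $k$. It has a solution with $x_0\neq0$ over a separable extension of degree $5$.
\end{lemma}

\begin{proof}
Given a solution over $k$, scale $x$ and $y$ to be primitive vectors over $\F_q[s]$. Let $v\neq\infty$ be a place of $k$. If $v(\lambda)\neq0$, then $x$ reduces to a common zero of $(P_1,P_2)$, or $y$ reduces to a common zero of $(B_1,B_2)$. By $(*)$, the place $v$ then splits in the extensions defined by $u$ and by $s$. These extensions are unramified away from $\infty$. So $[u,\lambda)$ and $[s,\lambda)$ vanish at every $v\neq\infty$, and by reciprocity they vanish at $\infty$ too. Now $P_1(x)$, $P_2(x)$ and
\[
P_1(x)+P_2(x)=(x_1+x_2)^2+x_0(x_1+x_2)+\eps_3x_0^2
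\]
are norms from the extensions defined by $\eps_1$, $\eps_2$ and $\eps_3$. Hence $[\eps_i,\lambda B_i(y))=0$ for each $i$, and so $I(y)=(0,0,0)$. This contradicts Lemma~\ref{lem:three}.

For the second assertion we apply Lemma~\ref{lem:quintic} to $\alpha_i(t)=[\eps_i,b_i(t))$. Here $f_i$ is the monic multiple of $b_i$, the character $\chi_i$ is the restriction of $\eps_i$ to the quadratic field $E_i$, and $\gamma_i$ accounts for the leading coefficient of $b_i$.

The coefficients of each $b_i$ generate the unit ideal of $\F_q[s]$. This is clear for $b_1$ and $b_2$. For $b_3$, the linear coefficient plus $1+u$ times the constant coefficient is $1+u+u^2$, which is nonzero because $u^4\neq u$. So, for $v\neq\infty$, there are five elements $t\in\F_q$ for which all $b_i(t)$ are units at $v$. All $\alpha_i(t)$ then vanish over $k_v$, and we take these elements as the roots of $h_v$. At $\infty$, take three roots $t$ with $I(t,1)=(0,1,1)$, one with $I(t,1)=(1,0,1)$ and one with $I(t,1)=(1,1,0)$. The coordinates of each of these five vectors add up to zero, and so do the five vectors. Lemma~\ref{lem:quintic} now gives a separable quintic extension $k'=k(t)$ over which
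\begin{equation}\label{eq:split}
[u,b_1b_3)+[s,b_2b_3)=0,
\end{equation}
where we abbreviate $b_i(t)$ to $b_i$.

Consider the ternary form $b_2P_1+b_1P_2$ over $k'$, and put $r=b_1/b_2$. The radical of its polar form is spanned by $(0,b_1,b_2)$, where the form takes the value $b_1b_2b_3\neq0$. Its restriction to $x_2=0$ is $b_2(x_1^2+x_0x_1+(u+sr)x_0^2)$. So it defines a smooth conic with Brauer class $[u+sr,b_1b_3)$. The equality of differential forms
\[
sr\,\frac{d(r+r^2)}{r+r^2}=s\,\frac{d(1+r)}{1+r}
\]
and Schmid's formula show that $[sr,b_1b_3)=[s,b_2b_3)$. By~\eqref{eq:split}, the conic is split, so it has a $k'$-point $x$ with $x_0\neq0$. Then $(P_1(x),P_2(x))=\lambda(b_1,b_2)$ for some $\lambda\in k'$. Finally, $\lambda\neq0$ by $(*)$, since $k'/k$ has odd degree.
\end{proof}

\begin{thm}\label{thm:two}
If $K$ has a discrete valuation with residue field $\F_q(s)$, where $q\geq32$ is a power of $2$, then the exceptional pairs over $K$ are Zariski dense in $\A^{30}$.
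\end{thm}

\begin{proof}
Lift $P=(P_1,P_2)$ and $B=(B_1,B_2)$ to pairs $\widetilde P$ and $\widetilde B$ of integral forms over $\Khat$. Let $U$ be the open set of pairs
\[
\widetilde P(x)-\tau\widetilde B(y)+\tau^2R(x,y),
\]
where $R$ runs over all pairs of integral quadratic forms in the five variables.

Suppose that such a pair has a nontrivial common zero $(x,y)$ over an extension $E/\Khat$ of degree at most $2$. Let $\nu$ be the valuation of $E$ with $\nu(\tau)=1$, and define the valuation of a vector as the least valuation of its entries. By $(*)$, neither $P$ nor $B$ has a nontrivial common zero over the residue field of $E$. Hence
\[
\nu(\widetilde P(x))=2\nu(x),\qquad \nu(\tau\widetilde B(y))=1+2\nu(y).
\]
The third term has valuation at least $2+2\min(\nu(x),\nu(y))$, which exceeds the smaller of these two numbers. So $x$ and $y$ are nonzero and $2\nu(x)=1+2\nu(y)$. This forces $E/\Khat$ to have ramification index $2$, so its residue field is $k$. Scaling $x$ and $y$ separately to be primitive and reducing, we obtain a solution of~\eqref{eq:system} over $k$. This contradicts Lemma~\ref{lem:bundle}.

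On the other hand, take the solution over $k'$ given by Lemma~\ref{lem:bundle}. The Jacobian determinant of $P$ with respect to $x_1,x_2$ is $x_0^2\neq0$. By Hensel's lemma, the solution lifts to a solution of $\widetilde P(x)=\lambda\widetilde B(y)$ over the unramified extension of $\Khat$ with residue field $k'$, with $\lambda$ a unit. Then $(x,\sqrt{\lambda/\tau}\,y)$ is a common zero of $\widetilde P-\tau\widetilde B$ over an extension of degree $10$, and the Jacobian matrix has rank $2$ there. Apply Lemma~\ref{lem:perturb}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (3) implies (2). Let $X$ be as in (2). It does not have dimension $0$, since an \'etale scheme of degree $4$ and index $2$ consists of two points of degree $2$. By Riemann--Roch, it does not have dimension $1$. In dimension at least $2$, there is a rational point if $k$ is finite, by the Chevalley--Warning theorem. If $k$ is a global field of characteristic $2$, there is a point of degree at most $2$ by \cite[Theorem 1.2(2),(3)]{CV23}. So (2) implies (1).

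Assume (1). We show by induction on the transcendence degree of $k$ that the exceptional pairs over $k$ are Zariski dense, which gives (3). For global fields this is Theorem~\ref{thm:global}. If $k$ has transcendence degree $2$ over $\F_2$, write it as the function field of a smooth surface, and choose a closed point with residue field $\F_q$, where $q\geq32$. The exceptional curve of the blowup of this point defines a discrete valuation of $k$ with residue field $\F_q(s)$, so Theorem~\ref{thm:two} applies. In every other case, a prime divisor on a smooth model of $k$ over its prime field defines a discrete valuation whose residue field has smaller transcendence degree and still satisfies (1). We conclude by Corollary~\ref{cor:lift}.
\end{proof}

\section{Complements}\label{sec:complements}

\subsection{Intersections of two quadrics of higher dimension}

To prove Theorem~\ref{thm:higher}, we first construct a singular intersection of two quadrics on which only one closed point has degree not divisible by $4$. We then smooth it without losing that point.

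Let $\kappa_0=k_0(s)$, and let $E=\kappa_0(\theta)$ with $\theta^m+s\theta+s=0$. This is a separable extension of degree $m$. Put $r=n+1-2m$. Let $\kappa$ be obtained from $\kappa_0$ by adjoining the $n+1$ indeterminates $\delta_0,\dots,\delta_{m-1},\delta'_0,\dots,\delta'_{m-1},c_1,\dots,c_r$, and put $\delta=\sum\delta_j\theta^j$ and $\delta'=\sum\delta'_j\theta^j$. On the $\kappa$-vector space $E\kappa\oplus E\kappa\oplus\kappa^r$, consider the forms
\[
Q_0:=\Tr_{E\kappa/\kappa}(\delta x^2+\delta'y^2)+\sum_{j=1}^r c_jz_j^2,\qquad
Q_\infty:=\Tr_{E\kappa/\kappa}\bigl(\theta(\delta x^2+\delta'y^2)\bigr)+\sum_{j=1}^r s^jc_jz_j^2 .
\]
Let $X_0\subset\PP^n_\kappa$ be their common zero locus. Once the conjugates of $\theta$ are adjoined, the forms become
\[
Q_0=\sum_{i=0}^n a_ix_i^2,\qquad Q_\infty=\sum_{i=0}^n\lambda_ia_ix_i^2 .
\]
Here the $a_i$ are the conjugates of $\delta$ and $\delta'$ together with the $c_j$, so they are algebraically independent over $\overline\kappa_0$. The $\lambda_i\in\overline\kappa_0$ are the conjugates of $\theta$, each occurring twice, and the $s^j$, each occurring once. For each of the $m$ pairs $\{i,j\}$ with $\lambda_i=\lambda_j$, there are two points of $X_0$ whose only nonzero coordinates are $x_i$ and $x_j$. These $2m$ points are linearly independent. The Galois group of $\kappa$ permutes the pairs transitively, and $-a_ia_j$ is not a square. So the points form a single closed point $Z\in X_0$ of degree $2m$.

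\begin{lemma}\label{lem:four}
Every closed point of $X_0$ other than $Z$ has degree divisible by $4$.
\end{lemma}

\begin{proof}
Embed $\kappa$ in $M:=\overline\kappa_0((a_0))\cdots((a_n))$. This field has a henselian valuation $\nu$, trivial on $\overline\kappa_0$, whose value group $\Gamma$ is free with basis $\nu(a_0),\dots,\nu(a_n)$. A closed point of degree not divisible by $4$ gives a point $(x_0:\dots:x_n)$ over an extension $M'/M$ of degree not divisible by $4$. Let $\Gamma'$ be the value group of $M'$. By Ostrowski's theorem, $[\Gamma':\Gamma]$ divides $[M':M]$. The kernel of $\Gamma/2\Gamma\to\Gamma'/2\Gamma'$ is isomorphic to $(\Gamma'/\Gamma)[2]$, so it has order at most $2$. Therefore $\nu(a_i)\equiv\nu(a_j)\bmod 2\Gamma'$ for at most one pair $\{i,j\}$ of distinct indices. Let $i$ be a member of this pair, or any index if there is no such pair. The nonzero terms of
\[
\sum_{l\neq i}(\lambda_l-\lambda_i)a_lx_l^2=0
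\]
have distinct valuations, so there are none. Thus $x_l=0$ whenever $\lambda_l\neq\lambda_i$. Since no coordinate point lies on $X_0$, our point lies in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Over $\overline\kappa$, a smooth intersection of two quadrics spans $\PP^n$, and so contains $2m$ linearly independent points. Any two such sets of points are projectively equivalent. Hence, in the vector space of pairs of quadratic forms vanishing on $Z$, those defining a smooth complete intersection form a nonempty open set. As $\kappa$ is infinite, this set contains a pair $(R_0,R_\infty)$ defined over $\kappa$. Let
\[
X:=V(Q_0+\tau R_0,\ Q_\infty+\tau R_\infty)\subset\PP^n_{\kappa(\tau)} .
\]
The field $\kappa(\tau)$ is purely transcendental of degree $n+3$ over $k_0$. The variety $X$ is a smooth complete intersection, because the fiber at $\tau=\infty$ is one. It contains $Z$, and a general plane meets it in a scheme of degree $4$. So it has effective $0$-cycles of all degrees $4i+2mj$.

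Conversely, an effective $0$-cycle on $X$ becomes a sum of closed points over $\kappa((\tau))$. Each of these reduces to a closed point of $X_0$ whose degree divides its own. By Lemma~\ref{lem:four}, each therefore has degree divisible by $4$ or by $2m$.
\end{proof}

The dimension in Theorem~\ref{thm:higher} grows with $m$. We do not know whether $m$ is bounded in each fixed dimension at least $3$.

\subsection{Function fields over local fields}

There are no exceptional surfaces over a local field~\cite[Theorem 1.2(1)]{CV23}. The results above show that they appear as soon as one variable is adjoined.

\begin{cor}
Let $K$ be a finitely generated extension of a nonarchimedean local field, of positive transcendence degree. Then the pairs over $K$ that define a quartic del Pezzo surface of index $2$ without closed points of degree $2$ are Zariski dense in $\A^{30}$.
\end{cor}

\begin{proof}
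We show that the exceptional pairs are dense. Using the valuation of a prime divisor on a normal model and Corollary~\ref{cor:lift}, we reduce to transcendence degree $1$. A normal projective model of $K$ over the ring of integers has dimension $2$, and so is regular outside finitely many closed points. Blowing up a regular closed point whose residue field $\F_q$ has $q\geq32$ gives a discrete valuation with residue field $\F_q(s)$. If $q$ is even, apply Theorem~\ref{thm:two}. If $q$ is odd, apply Theorem~\ref{thm:global} and Corollary~\ref{cor:lift}.
\end{proof}

\end{document}
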